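\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla_{\!\alpha}}
\newcommand{\la}{\Delta_\alpha}
\newcommand{\Q}{\mathcal Q_0}
\newcommand{\tn}{\tilde n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Sobolev stability of Prandtl shear flows\\
for the steady Navier-Stokes equations}
\author{Claude}
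\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gerard-Varet and Maekawa on the $H^1$ stability of
steady shear flows $(U_s(y/\sqrt\nu),0)$, with the same hypotheses and the same bounds.
The main point is that the Orr-Sommerfeld operator with no-slip conditions is coercive when
tested against the streamfunction divided by $U_s+c$, for a suitable small constant $c>0$.
The linearized problem is then solved at all frequencies at once by the Lax-Milgram lemma.
No Rayleigh or Airy equation has to be solved, and no boundary corrector is needed.
\end{abstract}

\section{Introduction and main result}

We consider the steady Navier-Stokes system with small viscosity $\nu>0$,
\begin{equation}\label{eq.NS}
v^\nu\cdot\nabla v^\nu-\nu\Delta v^\nu+\nabla q^\nu=g^\nu,\qquad
\operatorname{div}v^\nu=0,\qquad v^\nu|_{y=0}=0,
\end{equation}
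in the periodic half-plane $\Omega=\T_\kappa\times\R_+$, where $\T_\kappa=\R/2\pi\kappa\Z$.
Prandtl's theory predicts a layer of width $\sqrt\nu$ along the wall. The simplest flows
with such a layer are the shear flows
\[
U^\nu=(U_s^\nu(y),0),\qquad U_s^\nu(y)=U_s(y/\sqrt\nu),
\]
which solve \eqref{eq.NS} for the force $-\nu\pa_y^2U^\nu$.

For the evolution problem, these flows can be strongly unstable in Sobolev spaces
\cite{Gre,GGN}, and stability for concave profiles is known in Gevrey classes \cite{GMM}.
The steady problem behaves better. Guo and Nguyen \cite{GN} justified Prandtl expansions over
a moving plate. For a wall at rest and inflow data, expansions including the Blasius flow were
justified by Guo and Iyer \cite{GI}, Gao and Zhang \cite{GZ}, and Iyer and Masmoudi \cite{IM}.
In the periodic setting, Gerard-Varet and Maekawa \cite{GM} proved that $U^\nu$ is stable
in $H^1$ if the period is small and the profile has no reverse flow.

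We know of two proofs of this last theorem. In \cite{GM}, the Orr-Sommerfeld equation is
solved with an artificial boundary condition by a Rayleigh-Airy iteration. The no-slip condition
is then restored by a slow mode and a fast mode, the latter built from the Airy function.
Chen, Wu and Zhang \cite{CWZ} replaced the iteration by energy estimates, and extended the
result to larger periods under a spectral assumption. Their proof still goes through the
artificial boundary condition, the Rayleigh and Airy equations, and the boundary correctors.
Both proofs distinguish several frequency regimes. The purpose of this paper is to give a proof
that needs none of these steps.

\medskip\noindent
Let us state the result. As in \cite{GM}, the profile $U_s\in C^2(\overline{\R_+})$ satisfies
\begin{align}
&U_s(0)=0,\qquad U_s'(0)>0,\qquad U_s>0\ \text{ on }\R_+,\qquad
\lim_{Y\to\infty}U_s(Y)=U_E>0,\label{assume.1}\\
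&\sup_{Y\ge0}\,(1+Y)^3\big(|U_s'(Y)|+|U_s''(Y)|\big)<\infty.\label{assume.2}
\end{align}
If $g^\nu=-\nu\pa_y^2U^\nu+f$, the perturbation $u=v^\nu-U^\nu$ solves
\begin{equation}\label{eq.pNS}
\begin{cases}
U_s^\nu\pa_xu+u_2\,\pa_yU_s^\nu\,{\bf e}_1-\nu\Delta u+\nabla p=f-u\cdot\nabla u
&\text{in }\Omega,\\
\operatorname{div}u=0\ \text{ in }\Omega,\qquad u|_{y=0}=0,
\end{cases}
\end{equation}
with ${\bf e}_1=(1,0)$. We expand in Fourier series,
\[
u=\sum_{n\in\Z}u_n(y)e^{i\tn x},\qquad \tn=\frac n\kappa,\qquad \Q u=u-u_0,
\qquad\text{so that}\quad \|u\|_{L^2(\Omega)}^2=2\pi\kappa\sum_n\|u_n\|_{L^2(\R_+)}^2 .
\]
Let $X$ be the Banach space of real vector fields $u=(u_{0,1},0)+\Q u$, with $u_{0,1}$ continuous,
$u_{0,1}(0)=0$ and $\Q u\in W^{1,2}_0(\Omega)^2$, for which the following norm is finite:
\[
\|u\|_\nu=\|u_{0,1}\|_{L^\infty}+\nu^{\frac14}\|\pa_yu_{0,1}\|_{L^2(\R_+)}
+\sum_{n\ne0}\|u_n\|_{L^\infty}
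+\nu^{-\frac14}\|\Q u\|_{L^2(\Omega)}+\nu^{\frac14}\|\nabla\Q u\|_{L^2(\Omega)} .
\]

\begin{theorem}[Gerard-Varet and Maekawa]\label{thm.main}
There are positive constants $\kappa_0,\gamma,C$, depending only on $U_s$, with the following
property. Let $0<\kappa\le\kappa_0$ and $0<\nu\le\frac12$, and let $f=\Q f\in L^2(\Omega)^2$ satisfy
$\|f\|_{L^2}\le\gamma\nu^{\frac34}|\log\nu|^{-1}$. Then \eqref{eq.pNS} has a unique solution
$(u,\nabla p)\in\big(X\cap W^{2,2}_{loc}(\Omega)^2\big)\times L^2(\Omega)^2$ such that
\begin{equation}\label{est.main}
\|u\|_\nu\le C\nu^{-\frac14}|\log\nu|^{\frac12}\|f\|_{L^2}.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{GM}, with $\nu_0=\frac12$. As in \cite{GM}, uniqueness holds
in a whole ball $\|u\|_\nu\le c\,\nu^{1/2}|\log\nu|^{-1/2}$. Our proof only uses
\eqref{assume.2} with the exponent $2$ in place of $3$.
\end{remark}

\begin{remark}
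The linear theorems of \cite{GM,CWZ} state finer bounds on individual Fourier modes in some
frequency ranges. Theorem \ref{thm.main} does not need them and we do not recover them.
Nor do we treat large periods.
\end{remark}

\noindent
We now outline the proof. Each non-zero Fourier mode of the linearized problem leads to the
Orr-Sommerfeld equation
\[
U_s(\pa_Y^2-\alpha^2)\phi-U_s''\phi+i\eps(\pa_Y^2-\alpha^2)^2\phi=F_1'-\alpha F_2,
\qquad \phi(0)=\phi'(0)=0,
\]
where $\eps=1/|\tn|\le\kappa$ and $\alpha=|\tn|\sqrt\nu$. We test it against
\[
r=\frac{\phi}{U_s+\eta\,\eps^{1/3}},
\]
where $\eta$ is a small fixed number. Since $r$ also satisfies both boundary conditions,
there is no boundary term. The real part of the resulting identity contains a weighted kinetic
energy, and the imaginary part contains a weighted dissipation. Two critical terms remain.
The first is due to the shift and has relative size $\eta$. The second is a viscous commutator,
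which the shift allows us to bound with a loss $\eta^{-1/4}$. It appears only in the real part,
and it carries the square root of the dissipation as a factor. So we first estimate the dissipation
from the imaginary part, and the gain $\eta^{1/2}$ beats the loss. This is
Proposition \ref{prop.coercive}. One more energy estimate, for the vorticity away from the wall,
gives the $L^\infty$ bound needed for the nonlinear problem.

Several ingredients come from earlier work. Dividing the streamfunction by $U_s-c$ is classical
for the Rayleigh equation, see Howard \cite{Ho}, and division by $U_s$ is used for that equation in
\cite{GM}. Quotients by the background velocity are central to \cite{GN,GI,GZ,IM}. In particular,
Gao and Zhang \cite[Section 3]{GZ} test the equation for the streamfunction against its unshifted
quotient, and our two energies are analogues of theirs. Lemma \ref{lem.weight} is a variant of
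the Hardy-type inequalities of \cite{GI,GZ}. The multiplier $\phi/(U_s+\eps^{1/3})$ appears in
\cite[Section 2.1]{CWZ}, for an auxiliary problem with artificial boundary conditions and without
the term $U_s''\phi$, where it bounds $\phi$ once the vorticity is known. What we believe to be new
is that a smaller shift makes the full no-slip problem coercive. The treatment of the zero mode
and the final contraction argument follow \cite{GM}. No result from these papers is used in the proof.

Section \ref{sec.pre} contains two elementary lemmas. The linear results are stated in
Sections \ref{sec.zero} and \ref{sec.linear}. Section \ref{sec.OS} is the core of the paper, and
Section \ref{sec.nonlinear} concludes the proof of Theorem \ref{thm.main}.

\section{Preliminaries}\label{sec.pre}

From now on we write $U=U_s$, and $C$ denotes constants that depend only on $U$.
We use \eqref{assume.1} and \eqref{assume.2} only through the bounds
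\begin{equation}\label{est.U}
C^{-1}\min(Y,1)\le U(Y)\le C\min(Y,1),\qquad |U'(Y)|+|U''(Y)|\le C(1+Y)^{-2}.
\end{equation}
For complex functions of $Y\in\R_+$, we denote by $\|\cdot\|$ the $L^2$ norm, and set
$\langle g,h\rangle=\int g\cdot\bar h$. Integrals without limits are over $\R_+$.
Given $\alpha>0$, let
\[
\na g=(g',\alpha g),\qquad \la g=g''-\alpha^2g .
\]
For $g,h\in H^2_0=\{g\in H^2(\R_+): g(0)=g'(0)=0\}$, integration by parts gives
\begin{equation}\label{eq.hessian}
\langle\la g,\la h\rangle=\langle g'',h''\rangle+2\alpha^2\langle g',h'\rangle
+\alpha^4\langle g,h\rangle .
\end{equation}
We also recall that $\|g\|_{L^\infty}^2\le2\|g\|\,\|g'\|$ for $g\in H^1(\R_+)$.

\begin{lemma}\label{lem.weight}
Let $0<\delta\le\frac12$, $r\in H^2_0$ and $z=\na r$. Let $E\ge0$ satisfy
$\int\big(U^2|z|^2+\delta^3U|z'|^2\big)\le E^2$. Then
\begin{gather}
\delta^{\frac54}\|U^{-\frac14}z\|+\delta\|z\|\le CE,\label{est.z}\\
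\|U'r\|_{L^\infty}+\|U'r\|+\|U''r\|\le C\delta^{-\frac12}E,\qquad
\int|U'rr'|\le C\delta^{-1}E^2.\label{est.r}
\end{gather}
\end{lemma}

\begin{proof}
For $0<Y<\delta<s<2\delta$, the Cauchy-Schwarz inequality gives
\[
|z(Y)|^2\le2|z(s)|^2+2\log\frac{2\delta}Y\int_0^{2\delta}t\,|z'(t)|^2\,dt .
\]
Averaging in $s$ and using \eqref{est.U}, we get
\begin{equation}\label{est.log}
|z(Y)|^2\le C\delta^{-3}E^2\log\frac{2\delta}Y,\qquad 0<Y<\delta .
\end{equation}
On $(0,\delta)$ we integrate this bound against $Y^{-1/2}$ and against $1$. On $(\delta,\infty)$ we
use $U\ge\delta/C$ and $\|Uz\|\le E$. This proves \eqref{est.z}. Next, since $(1+Y)U\ge Y/C$,
\eqref{est.log} yields
\[
M:=\int\frac{|z|}{1+Y}\le\int_0^\delta|z|+C\int_\delta^\infty\frac{U|z|}{Y}
\le C\delta^{-\frac12}E .
\]
As $r(0)=0$ and $|r'|\le|z|$, we have $|r(Y)|\le(1+Y)M$. Hence
$|U'r|+|U''r|\le CM/(1+Y)$, and \eqref{est.r} follows.
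\end{proof}

The second lemma is the standard Stokes regularity estimate for one Fourier mode.

\begin{lemma}\label{lem.Stokes}
Let $\phi\in H^2_0$ and $\omega=\la\phi$. If $\la\omega=G_1'-\alpha G_2$ in the sense of
distributions, with $G\in L^2(\R_+)^2$, then $\omega\in H^1(\R_+)$ and $\|\na\omega\|\le3\|G\|$.
\end{lemma}

\begin{proof}
By the Riesz theorem there is $\omega_1\in H^1_0(\R_+)$ with $\la\omega_1=G_1'-\alpha G_2$ and
$\|\na\omega_1\|\le\|G\|$. Then $\omega_2=\omega-\omega_1$ lies in $L^2$ and $\la\omega_2=0$, so
$\omega_2$ is a multiple of $e^{-\alpha Y}$. Since $\phi\in H^2_0$, we have
$\langle\omega,\omega_2\rangle=\langle\phi,\la\omega_2\rangle=0$, whence
$\|\omega_2\|\le\|\omega_1\|$. Thus
$\|\na\omega_2\|=\sqrt2\,\alpha\|\omega_2\|\le\sqrt2\,\|\na\omega_1\|$.
\end{proof}

\section{Linear result for the zero mode}\label{sec.zero}

The horizontal average of \eqref{eq.pNS} leads to the problem
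\begin{equation}\label{eq.zero}
\nu\pa_y^2u_{0,1}=\pa_yG,\qquad u_{0,1}(0)=0,\qquad\pa_yu_{0,1}\in L^2(\R_+),
\end{equation}
with $G\in L^1(\R_+)\cap L^2(\R_+)$. The function $\nu\pa_yu_{0,1}-G$ is constant and square
integrable, so it vanishes. Hence the unique solution is $Z[G](y)=\nu^{-1}\int_0^yG$, and
\begin{equation}\label{est.zero}
\|Z[G]\|_{L^\infty}\le\nu^{-1}\|G\|_{L^1},\qquad \|\pa_yZ[G]\|_{L^2}=\nu^{-1}\|G\|_{L^2}.
\end{equation}

\section{Linear result for the non-zero modes}\label{sec.linear}

For $n\ne0$, the linearized system reads
\begin{equation}\label{eq.linear}
\begin{cases}
i\tn U_s^\nu u_n+u_{n,2}\,\pa_yU_s^\nu\,{\bf e}_1-\nu(\pa_y^2-\tn^2)u_n+(i\tn p_n,\pa_yp_n)=f_n,\\
i\tn u_{n,1}+\pa_yu_{n,2}=0,\qquad u_n(0)=0 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm.linear}
There is $\kappa_0\in(0,1]$ such that, for $0<\kappa\le\kappa_0$, $\nu>0$, $n\ne0$ and
$f_n\in L^2(\R_+)^2$, system \eqref{eq.linear} has a unique distributional solution with
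$u_n\in H^1_0(\R_+)^2$. It satisfies $u_n\in H^2(\R_+)^2$ and
\begin{align}
\|u_n\|_{L^2}+\nu^{\frac14}\|u_n\|_{L^\infty}&\le C|\tn|^{-\frac12}\|f_n\|_{L^2},\label{est.lin.1}\\
\|\pa_yu_n\|_{L^2}+|\tn|\,\|u_n\|_{L^2}&\le C|\tn|^{-\frac13}\nu^{-\frac12}\|f_n\|_{L^2},
\label{est.lin.2}\\
\nu\|(\pa_y^2-\tn^2)u_n\|_{L^2}&\le C\big(\|f_n\|_{L^2}+|\tn|\,\|u_n\|_{L^2}\big).\label{est.lin.3}
\end{align}
\end{theorem}

The proof is given in Section \ref{sec.OS}. We first reduce it to a scalar equation.
By complex conjugation we may assume $n>0$. Set
\[
Y=\frac y{\sqrt\nu},\qquad \eps=\frac1{\tn},\qquad \alpha=\tn\sqrt\nu,\qquad
F(Y)=\eps\big(-if_{n,1}(y),\,f_{n,2}(y)\big),\qquad P(Y)=p_n(y).
\]
The fields $u_n\in H^1_0(\R_+)^2$ that satisfy the second line of \eqref{eq.linear} are exactly
those of the form
\begin{equation}\label{def.phi}
u_n(y)=\big(\phi'(Y),-i\alpha\phi(Y)\big),\qquad\phi\in H^2_0 .
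\end{equation}
The first line of \eqref{eq.linear} then becomes
\[
U\phi'-U'\phi+i\eps\la\phi'+P=F_1,\qquad
\alpha^2U\phi+i\eps\alpha^2\la\phi+P'=\alpha F_2 .
\]
The first of these equations defines $P$. With this $P$, the second is equivalent to the
Orr-Sommerfeld equation
\begin{equation}\label{eq.OS}
U\la\phi-U''\phi+i\eps\la^2\phi=F_1'-\alpha F_2,\qquad\phi\in H^2_0,
\end{equation}
understood in the sense of distributions.

\section{Orr-Sommerfeld equation}\label{sec.OS}

\begin{theorem}\label{thm.OS}
There is $\eps_0\in(0,1]$, depending only on $U$, such that for all $0<\eps\le\eps_0$,
$\alpha>0$ and $F\in L^2(\R_+)^2$, equation \eqref{eq.OS} has a unique solution.
It belongs to $H^3(\R_+)$ and satisfies
\begin{gather}
\eps^{\frac12}\big(\|\na\phi\|+\|\na\phi\|_{L^\infty}\big)+\eps^{\frac23}\|\la\phi\|\le C\|F\|,
\label{est.OS.1}\\
\eps\|\na\la\phi\|\le C\big(\|F\|+\|\na\phi\|\big).\label{est.OS.2}
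\end{gather}
\end{theorem}

Since $U\phi''-U''\phi=(U\phi'-U'\phi)'$, equation \eqref{eq.OS} means that
$a(\phi,\psi)=\langle F,\na\psi\rangle$ for all $\psi\in H^2_0$, where
\[
a(\phi,\psi)=\langle U\phi'-U'\phi,\psi'\rangle+\alpha^2\langle U\phi,\psi\rangle
-i\eps\langle\la\phi,\la\psi\rangle .
\]

\subsection{Coercivity}

Let $\delta=\eps^{1/3}$ and $W=U+\eta\delta$, where $\eta\in(0,\frac12]$ is chosen below.
For $r\in H^2_0$ we set $z=\na r$ and
\[
A=\eps\int W\big(|z'|^2+\alpha^2|z|^2\big),\qquad B=\int UW|z|^2,\qquad E=(A+B)^{\frac12}.
\]
As $W\ge U$, Lemma \ref{lem.weight} applies with this $E$ whenever $\delta\le\frac12$.

\begin{proposition}\label{prop.coercive}
There is $\eta\in(0,\frac12]$, depending only on $U$, such that for all $0<\delta\le\eta^3$
and all $\alpha>0$,
\[
E^2\le C\,|a(Wr,r)|,\qquad r\in H^2_0 .
\]
\end{proposition}

\begin{proof}
Until $\eta$ is fixed in the last line, the constants $C$ do not depend on it.
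Let $\phi=Wr$. Then $U\phi'-U'\phi=UWr'-\eta\delta\,U'r$, so that
\[
\langle U\phi'-U'\phi,r'\rangle+\alpha^2\langle U\phi,r\rangle=B-\eta\delta\langle U'r,r'\rangle .
\]
Next we insert $\phi'=Wr'+U'r$ and $\phi''=Wr''+2U'r'+U''r$ into \eqref{eq.hessian}, and find
\[
\eps\langle\la\phi,\la r\rangle=A+2\eps J+\eps\langle U''r,r''\rangle,\qquad
J=\langle U'z,z'\rangle=\langle U'r',r''\rangle+\alpha^2\langle U'r,r'\rangle .
\]
Since $z(0)=0$, we have $2\Re J=-\langle U''z,z\rangle$. Altogether,
\begin{equation}\label{eq.identity}
a(Wr,r)=\big(B+2\eps\Im J\big)-iA+R,
\end{equation}
where
\[
R=-\eta\delta\langle U'r,r'\rangle-i\eps\langle U''r,r''\rangle+i\eps\langle U''z,z\rangle .
\]
We bound these three terms by Lemma \ref{lem.weight}. For the second one we also use
$W\ge\eta\delta$, which gives $\|r''\|\le\eta^{-1/2}\delta^{-2}E$. Since $\delta\le\eta^3$,
\[
|R|\le C\big(\eta+(\delta/\eta)^{\frac12}+\delta\big)E^2\le C\eta E^2 .
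\]
For $J$ we use $W\ge(\eta\delta U)^{1/2}$ and \eqref{est.z}:
\[
\eps|J|\le C\delta^3\|W^{-\frac12}z\|\,\|W^{\frac12}z'\|
\le C\delta^3\cdot(\eta\delta)^{-\frac14}\delta^{-\frac54}E\cdot\delta^{-\frac32}A^{\frac12}
=C\eta^{-\frac14}EA^{\frac12}.
\]
Write $m=|a(Wr,r)|$. The imaginary and real parts of \eqref{eq.identity} give, respectively,
\[
A\le m+C\eta E^2,\qquad B\le m+C\eta E^2+\tfrac12E^2+C\eta^{-\frac12}A .
\]
We insert the first inequality into the second and add the two. This yields
\[
\tfrac12E^2\le C\eta^{-\frac12}m+C\eta^{\frac12}E^2 ,
\]
and it remains to fix $\eta$ so small that $C\eta^{1/2}\le\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.OS}}

We take $\eta$ from Proposition \ref{prop.coercive} and set $\eps_0=\eta^9$.
By linearity we may assume $\|F\|\le1$, and prove \eqref{est.OS.1} with right-hand side $C$.

\medskip\noindent
{\it Step 1 (Existence, uniqueness and $L^2$ bound).}
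For fixed $\eps$ and $\alpha$, multiplication by $W$ is an automorphism of $H^2_0$, the form
$b(r,\psi)=a(Wr,\psi)$ is bounded on $H^2_0$, and $E$ is equivalent to the $H^2$ norm of $r$.
By Proposition \ref{prop.coercive}, the operator associated with $b$ and its adjoint are both
bounded below, so this operator is invertible (Lax-Milgram lemma). Hence \eqref{eq.OS} has
exactly one solution $\phi=Wr$. Taking $\psi=r$ and using \eqref{est.z}, we get
$E^2\le C\|z\|\le C\delta^{-1}E$. Therefore, by Lemma \ref{lem.weight},
\begin{equation}\label{est.step1}
E+\|Wz\|\le C\delta^{-1},\qquad\|z\|\le C\delta^{-2},\qquad
\|U'r\|_{L^\infty}+\|U'r\|+\|U''r\|\le C\delta^{-\frac32}.
\end{equation}
Since
\begin{equation}\label{eq.gradphi}
\na\phi=Wz+(U'r,0),
\end{equation}
we obtain $\|\na\phi\|\le C\delta^{-3/2}=C\eps^{-1/2}$.

\medskip\noindent
{\it Step 2 (Vorticity).}
Let $\omega=\la\phi$. By \eqref{eq.OS}, $i\eps\la\omega=G_1'-\alpha G_2$ with
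$G=F-U\na\phi+(U'\phi,0)$. Hardy's inequality gives $\|U'\phi\|\le C\|\phi'\|$.
So Lemma \ref{lem.Stokes} shows that $\omega\in H^1$, hence $\phi\in H^3$, and proves \eqref{est.OS.2}.

Near the wall, $\omega$ is already controlled by Step 1. Indeed
$\omega=W\la r+2U'r'+U''r$, where $|\la r|\le|z'|+\alpha|z|$, and $W\le C\delta$ on $(0,\delta)$.
Thus \eqref{est.step1} gives
\begin{equation}\label{est.near}
\int_0^\delta|\omega|^2\le C\big(\delta\eps^{-1}A+\|z\|^2+\|U''r\|^2\big)\le C\delta^{-4}.
\end{equation}
Away from the wall, let $\rho=\min(Y/\delta,1)$. We test the equation
$U\omega+i\eps\la\omega=U''\phi+F_1'-\alpha F_2$ against $\rho^2\omega\in H^1_0(\R_+)$:
\[
\|\sqrt U\rho\omega\|^2-i\eps\|\rho\na\omega\|^2
=2i\eps\langle\rho\omega',\rho'\omega\rangle+\langle\rho U''\phi,\rho\omega\rangle
-\langle\rho F,\rho\na\omega\rangle-2\langle\rho F_1,\rho'\omega\rangle .
\]
By \eqref{est.U} we have $\rho W\le CU\le C\sqrt U$, so $|\rho U''\phi|\le C\sqrt U\,|U''r|$.
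Taking the modulus and using Young's inequality, we find
\[
\|\sqrt U\rho\omega\|^2+\eps\|\rho\na\omega\|^2
\le C\big(\eps\|\rho'\omega\|^2+\|U''r\|^2+\eps^{-1}\big)\le C\delta^{-3}.
\]
In the last inequality we used \eqref{est.step1}, \eqref{est.near} and
$\eps\|\rho'\omega\|^2=\delta\int_0^\delta|\omega|^2$. On $(\delta,\infty)$ we have $\rho=1$ and
$U\ge\delta/C$, so $\int_\delta^\infty|\omega|^2\le C\delta^{-4}$. With \eqref{est.near}, this gives
$\|\omega\|\le C\delta^{-2}=C\eps^{-2/3}$.

\medskip\noindent
{\it Step 3 ($L^\infty$ bound).}
By \eqref{eq.hessian}, $\|(\na\phi)'\|\le\|\omega\|$. Differentiating \eqref{eq.gradphi}, we get
\[
\|(Wz)'\|\le\|\omega\|+C\|z\|+\|U''r\|\le C\delta^{-2}.
\]
Hence $\|Wz\|_{L^\infty}^2\le2\|Wz\|\,\|(Wz)'\|\le C\delta^{-3}$. Now \eqref{eq.gradphi} and
\eqref{est.step1} give $\|\na\phi\|_{L^\infty}\le C\delta^{-3/2}=C\eps^{-1/2}$, which completes the
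proof of \eqref{est.OS.1}.\qed

\subsection{Proof of Theorem \ref{thm.linear}}

Take $\kappa_0=\eps_0$, so that $\eps=\kappa/n\le\eps_0$ for all $n\ge1$. By the reduction of
Section \ref{sec.linear}, existence, uniqueness and $H^2$ regularity follow from
Theorem \ref{thm.OS}. From \eqref{def.phi} and \eqref{eq.hessian} we have
\begin{gather*}
\|F\|=\eps\nu^{-\frac14}\|f_n\|_{L^2},\qquad
\|u_n\|_{L^2}=\nu^{\frac14}\|\na\phi\|,\qquad
\|u_n\|_{L^\infty}=\|\na\phi\|_{L^\infty},\\
\|\pa_yu_n\|_{L^2}^2+\tn^2\|u_n\|_{L^2}^2=\nu^{-\frac12}\|\la\phi\|^2,\qquad
\nu\|(\pa_y^2-\tn^2)u_n\|_{L^2}=\nu^{\frac14}\|\na\la\phi\| .
\end{gather*}
So \eqref{est.OS.1} gives \eqref{est.lin.1} and \eqref{est.lin.2}, and \eqref{est.OS.2} gives
\eqref{est.lin.3}.\qed

\section{Nonlinear problem}\label{sec.nonlinear}

Let $0<\kappa\le\kappa_0$ and $0<\nu\le\frac12$. Let $X_\sigma$ be the closed subspace of
divergence-free fields in $X$. To keep the constants independent of $\kappa$, we equip it with the norm
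\[
\|u\|_*=\|u\|_\nu+\kappa^{-\frac12}\nu^{-\frac14}\|\Q u\|_{L^2(\Omega)} .
\]
For a real field $h=\Q h\in L^2(\Omega)^2$, set $Sh=\sum_{n\ne0}u_ne^{i\tn x}$, where $u_n$ solves
\eqref{eq.linear} with source $h_n$. By uniqueness, $u_{-n}=\overline{u_n}$, so $Sh$ is real.

\begin{corollary}\label{cor.S}
We have $Sh\in X_\sigma\cap W^{2,2}(\Omega)^2$, the associated pressure gradient lies in
$L^2(\Omega)^2$, and
\[
\|Sh\|_*\le\Lambda\|h\|_{L^2},\qquad\Lambda=C_1\nu^{-\frac14}|\log\nu|^{\frac12},
\]
where $C_1$ depends only on $U$.
\end{corollary}

\begin{proof}
As $|\tn|\ge\kappa^{-1}\ge1$, Theorem \ref{thm.linear} and Parseval's identity give
\[
\kappa^{-\frac12}\|Sh\|_{L^2}+\nu^{\frac12}\|\nabla Sh\|_{L^2}
+\nu^{\frac32}\|\Delta Sh\|_{L^2}\le C\|h\|_{L^2}.
\]
Identity \eqref{eq.hessian} also holds in $H^2\cap H^1_0$. Applied to each mode, it shows that
$\nabla^2Sh\in L^2$, and the equation then gives $\nabla p\in L^2$. Next, by \eqref{est.lin.2},
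$\|u_n\|_{L^\infty}^2\le2\|u_n\|_{L^2}\|\pa_yu_n\|_{L^2}\le C|\tn|^{-5/3}\nu^{-1}\|h_n\|_{L^2}^2$.
Together with \eqref{est.lin.1} and $\kappa\le1$, this gives
\[
\|u_n\|_{L^\infty}^2\le C\nu^{-\frac12}\mu_n\,\kappa\|h_n\|_{L^2}^2,\qquad
\mu_n=\min\big(|n|^{-1},\,\nu^{-\frac12}|n|^{-\frac53}\big).
\]
Splitting the sum at $|n|=\nu^{-3/4}$, we find $\sum_{n\ne0}\mu_n\le C|\log\nu|$.
By the Cauchy-Schwarz inequality,
$\sum_{n\ne0}\|u_n\|_{L^\infty}\le C\nu^{-1/4}|\log\nu|^{1/2}\|h\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $v,w\in X_\sigma$. We have $\|v\|_{L^\infty}\le\|v\|_\nu$ and, as $\kappa\le1$,
$\|\nabla w\|_{L^2(\Omega)}\le C\nu^{-1/4}\|w\|_\nu$. Thus
\begin{equation}\label{est.product}
\|v\cdot\nabla w\|_{L^2(\Omega)}\le C\nu^{-\frac14}\|v\|_\nu\|w\|_\nu .
\end{equation}
Since $\operatorname{div}v=0$ and $v_2=\Q v_2$, the horizontal average of $v\cdot\nabla w_1$ is
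$\pa_yG(v,w)$, where
\[
G(v,w)=\frac1{2\pi\kappa}\int_0^{2\pi\kappa}\Q v_2\,\Q w_1\,dx .
\]
This function satisfies
\begin{equation}\label{est.G}
\begin{aligned}
\|G(v,w)\|_{L^1(\R_+)}&\le\kappa^{-1}\|\Q v\|_{L^2}\|\Q w\|_{L^2}
\le\nu^{\frac12}\|v\|_*\|w\|_*,\\
\|G(v,w)\|_{L^2(\R_+)}&\le\kappa^{-\frac12}\|\Q v\|_{L^\infty}\|\Q w\|_{L^2}
\le\nu^{\frac14}\|v\|_*\|w\|_* .
\end{aligned}
\end{equation}
Define the bilinear map
\[
\mathcal B(v,w)=Z[G(v,w)]\,{\bf e}_1-S\Q(v\cdot\nabla w)\in X_\sigma .
\]
By \eqref{est.zero}, \eqref{est.product}, \eqref{est.G} and Corollary \ref{cor.S},
\begin{equation}\label{est.B}
\|\mathcal B(v,w)\|_*\le K\|v\|_*\|w\|_*,\qquad
\|\Q\mathcal B(v,w)\|_*\le K\|v\|_\nu\|w\|_\nu,
\end{equation}
where $K=C_2\nu^{-1/2}|\log\nu|^{1/2}$ and $C_2$ depends only on $U$.

The horizontal average of the momentum equation in \eqref{eq.pNS} consists of \eqref{eq.zero} with
$G=G(u,u)$, and of the relation $\pa_yp_0=-(u\cdot\nabla u_2)_0$, which defines $p_0$.
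The other modes are given by \eqref{eq.linear}. Hence $u\in X_\sigma$ solves \eqref{eq.pNS} for some
pressure if and only if
\begin{equation}\label{eq.fixed}
u=Sf+\mathcal B(u,u).
\end{equation}
In that case $\pa_yp_0$ and $\nu\pa_y^2u_{0,1}=(u\cdot\nabla u_1)_0$ lie in $L^2$, by
\eqref{est.product}. With Corollary \ref{cor.S}, this gives $u\in W^{2,2}_{loc}$ and $\nabla p\in L^2$.

Set $\gamma=(32C_1C_2)^{-1}$, so that $\|Sf\|_*\le\Lambda\|f\|_{L^2}\le(32K)^{-1}$.
By \eqref{est.B}, the map $u\mapsto Sf+\mathcal B(u,u)$ sends the ball $\|u\|_*\le(4K)^{-1}$
into itself, and is $\frac12$-Lipschitz there. Its unique fixed point in this ball satisfies
$\|u\|_*\le\Lambda\|f\|_{L^2}+\frac14\|u\|_*$. Therefore
$\|u\|_\nu\le2\Lambda\|f\|_{L^2}$, which is \eqref{est.main} with $C=2C_1$.

Finally, let $\tilde u\in X$ be any solution with $\|\tilde u\|_\nu\le(16K)^{-1}$. This covers all
solutions that satisfy \eqref{est.main}. By \eqref{eq.fixed} and the second bound in \eqref{est.B},
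\[
\|\tilde u\|_*\le\|\tilde u\|_\nu+\|\Q\tilde u\|_*
\le\|\tilde u\|_\nu+\|Sf\|_*+K\|\tilde u\|_\nu^2\le(4K)^{-1}.
\]
Hence $\tilde u=u$, and the equation determines $\nabla p$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{CWZ} Chen, Q., Wu, D., and Zhang, Z.; On the stability of shear flows of Prandtl type for
the steady Navier-Stokes equations. Sci. China Math. 66 (2023). arXiv:2106.04173.

\bibitem{GZ} Gao, C., and Zhang, L.; On the steady Prandtl boundary layer expansions.
arXiv:2001.10700.

\bibitem{GM} Gerard-Varet, D., and Maekawa, Y.; Sobolev stability of Prandtl expansions for the
steady Navier-Stokes equations. Arch. Ration. Mech. Anal. 233 (2019). arXiv:1805.02928.

\bibitem{GMM} Gerard-Varet, D., Maekawa, Y., and Masmoudi, N.; Gevrey stability of Prandtl
expansions for 2D Navier-Stokes flows. Duke Math. J. 167 (2018). arXiv:1607.06434.

\bibitem{Gre} Grenier, E.; On the nonlinear instability of Euler and Prandtl equations.
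Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{GGN} Grenier, E., Guo, Y., and Nguyen, T.; Spectral instability of characteristic boundary
layer flows. Duke Math. J. 165 (2016), 3085--3146.

\bibitem{GI} Guo, Y., and Iyer, S.; Validity of steady Prandtl layer expansions.
Comm. Pure Appl. Math. 76 (2023). arXiv:1805.05891.

\bibitem{GN} Guo, Y., and Nguyen, T.; Prandtl boundary layer expansions of steady Navier-Stokes flows
over a moving plate. Ann. PDE 3 (2017), Art. 10.

\bibitem{Ho} Howard, L. N.; Note on a paper of John W. Miles. J. Fluid Mech. 10 (1961), 509--512.

\bibitem{IM} Iyer, S., and Masmoudi, N.; Global-in-$x$ stability of steady Prandtl expansions for 2D
Navier-Stokes flows. arXiv:2008.12347.

\end{thebibliography}
}
\end{document}
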